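\documentclass[aps,prd,nofootinbib,floatfix]{revtex4}
\usepackage{amsmath,amssymb,bm}
\begin{document}

\title{Improved Limits on the Parity Violating Coupling of Unparticles to Electrons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive new limits on the parity-violating coupling
$\lambda_{AV}=\lambda_V\lambda_A$ of a vector unparticle to electrons, for scaling
dimension $1<d\le2$. In a red giant core the vector coupling removes energy at least
as fast as a calculable neutrino dipole moment, and the axial coupling at least as
fast as a calculable axion coupling. For $\Lambda_U=1$~TeV and any mass gap
$m_0\le100$~eV, the published $95\%$ C.L. red giant bounds then give
$|\lambda_{AV}|<2.8\times10^{-30}$ at $d=1.1$ and $|\lambda_{AV}|<1.2\times10^{-15}$
at $d=1.9$. These limits are 14 to 21 orders of magnitude below those from the E158
experiment and more than two orders below the product of the earlier stellar limits.
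They decrease as $m_0^{2-d}$ for smaller gaps. For the gapless propagator we also
obtain a direct laboratory limit, $|\lambda_{AV}|<5.8\times10^{-50}$ at $d=1.1$.
\end{abstract}

\maketitle

\section{Introduction}

Parity violation at low energies tests the Standard Model (SM) in a regime that high
energy colliders do not cover, and it is especially sensitive to light, weakly coupled
states. The left-right asymmetry $A_{PV}$ in M{\o}ller scattering was measured by the
E158 experiment~\cite{E158}, and the MOLLER experiment~\cite{MOLLER} is designed to
reduce the error by about a factor of five.

Georgi's unparticles~\cite{Georgi,CKY} are one possible source of a deviation. They
are the excitations of a scale invariant sector, and they have a continuous mass
spectrum. A hermitian vector operator $O_{\cal U}^\mu$ of dimension $d$ couples to
electrons through
\begin{equation}
{\cal L}=\frac{1}{\Lambda_U^{d-1}}\,(\lambda_VJ_\mu-\lambda_AJ_{5\mu})\,O_{\cal U}^\mu ,
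\qquad J_\mu=\bar e\gamma_\mu e,\qquad J_{5\mu}=\bar e\gamma_\mu\gamma_5e .
\label{L}
\end{equation}
Parity violation is governed by $\lambda_{AV}\equiv\lambda_V\lambda_A$. From the E158
data, Ozansoy~\cite{Oz} obtained upper limits on $\lambda_{AV}$ ranging from
$1.3\times10^{-8}$ at $d=1.1$ to $0.12$ at $d=1.9$, for $\Lambda_U=1$~TeV.

Stronger limits follow by multiplying bounds on the separate couplings. The best
stellar bounds known to us are those of Freitas and Wyler~\cite{FW}, who used Compton
emission and bremsstrahlung, and who also considered fifth forces. Spin-spin forces
constrain $\lambda_A$~\cite{LiaoLiu,Hunter}, and supernova emission has been studied
in Refs.~\cite{FW,DG}. The parity-violating unparticle potential is given in
Ref.~\cite{WZY}.

In this work we improve on these results with two emission processes that are absent
from Ref.~\cite{FW}. The first is the conversion of a plasmon into an unparticle. For a
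boson of fixed mass this process needs a resonance condition~\cite{APP,HL}, but for a
continuum every timelike plasmon is resonant. Friedland and Giannotti~\cite{FG} used
the same mechanism for photons escaping into extra dimensions. The second is the
emission of the longitudinal modes at the bottom of the spectrum. For a single light
vector boson this is known to be equivalent to axion emission~\cite{DLP}. It is also
known that an exactly scale invariant vector operator needs $d\ge2$ for
unitarity~\cite{GIR}. We turn these facts into lower bounds on the energy loss that
hold point by point in the star, and from them obtain a closed formula for the limit
on $\lambda_{AV}$ as a function of $d$, $\Lambda_U$ and the mass gap.

\section{Parity Violating Asymmetry and Unparticle Emission}

We work to lowest order in the interaction (\ref{L}) and include no other unparticle
couplings. The two-point function has the spectral form
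\begin{equation}
\frac{1}{\Lambda_U^{2d-2}}\int d^4x\,e^{ikx}\langle O_{\cal U}^\mu(x)O_{\cal U}^\nu(0)\rangle
=2\pi\theta(k^0)\Big[\rho(k^2)\Big(-g^{\mu\nu}+\frac{k^\mu k^\nu}{k^2}\Big)
+\rho_0(k^2)\frac{k^\mu k^\nu}{k^2}\Big],
\label{W}
\end{equation}
where positivity of probabilities requires $\rho\ge0$ and $\rho_0\ge0$. The model of
Ref.~\cite{Oz} has $\rho_0=0$ and $\rho=\rho_d$, with
\begin{equation}
\rho_d(m^2)=\frac{A_d}{2\pi}\frac{(m^2)^{d-2}}{\Lambda_U^{2d-2}}
=\frac{d-1}{\Gamma(d)^2}\,\frac{1}{m^2}\Big(\frac{m}{\bar\Lambda}\Big)^{2d-2},
\qquad \bar\Lambda\equiv4\pi\Lambda_U .
\label{rhod}
\end{equation}
The second form follows from Georgi's normalization,
$A_d=16\pi^{5/2}(2\pi)^{-2d}\,\Gamma(d+\frac12)/[\Gamma(d-1)\Gamma(2d)]$, and the
duplication formula for $\Gamma(2d)$.

We allow scale invariance to be broken at a mass $m_0$, and assume only that
\begin{equation}
\rho(m^2)\ge\rho_d(m^2)\quad\text{for }m>m_0,\qquad 1<d\le2 .
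\label{hyp}
\end{equation}
This includes the unbroken case $m_0=0$, a sharp cutoff, and the shifted spectrum
$\rho_d(m^2-m_0^2)$ of Refs.~\cite{Fox,Barger}. States below $m_0$ and the spin-0 term
$\rho_0$ can only add to an emission rate, so we may drop them.

Each interval $dm^2$ acts as a vector boson of mass $m$ with squared couplings
$\lambda_{V,A}^2\,\rho(m^2)\,dm^2$~\cite{Steph}. The optical depth of a star to any one
of these bosons vanishes with $dm^2$. We therefore take the emitted unparticles to
escape, as is done in Refs.~\cite{FW,DG}.

\subsection{The asymmetry}

Spacelike exchange is described by
\begin{equation}
G(Q^2)=\int\frac{\rho(m^2)\,dm^2}{m^2+Q^2},\qquad
G(Q^2)=\frac{\pi\rho_d(Q^2)}{|\sin\pi d|}\quad\text{for }\rho=\rho_d,\ d<2 .
\end{equation}
The chiral couplings are $g_{R,L}=\lambda_V\mp\lambda_A$. For two electrons of the
same helicity $h$, the amplitude is proportional to
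$s\{-e^2/t-e^2/u+g_h^2[G(-t)+G(-u)]\}$. The opposite-helicity cross sections cancel in
$\sigma_R-\sigma_L$. With $Q^2=-t=ys$ and $g_R^2-g_L^2=-4\lambda_{AV}$, the
interference with photon exchange gives
\begin{eqnarray}
A_{PV}&=&\frac{\sigma_R-\sigma_L}{\sigma_R+\sigma_L}
=-\frac{G_FQ^2}{\sqrt2\pi\alpha}\,\frac{1-y}{1+y^4+(1-y)^4}
\,\big[Q_W^{SM}+\Delta Q_W\big],\nonumber\\
\Delta Q_W&=&\frac{\sqrt2}{G_F}\,\lambda_{AV}\,[G(-t)+G(-u)] .
\label{dQ}
\end{eqnarray}
For $Z$ exchange one replaces $\lambda_{AV}G$ by $G_F(1-4\sin^2\theta_W)/(2\sqrt2)$,
and Eq.~(\ref{dQ}) returns the tree level value
$Q_W^{SM}=1-4\sin^2\theta_W$.\footnote{The coefficient printed in Ref.~\cite{Oz} is
four times smaller. This does not affect the comparisons below.}

We now bound the two factors of $\lambda_{AV}$. In an isotropic, parity invariant
plasma, the $\lambda_V\lambda_A$ term in the polarization-summed emission rate would
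be a pseudoscalar made from $k^\mu$ and the four-velocity of the plasma. There is no
such quantity. The energy loss per unit volume is thus a sum of two nonnegative terms,
$\dot{\cal E}=\dot{\cal E}_V+\dot{\cal E}_A$, proportional to $\lambda_V^2$ and
$\lambda_A^2$. No choice of $\lambda_A/\lambda_V$ can produce a cancellation.

\subsection{Plasmon conversion}

Consider a transverse or longitudinal plasmon with timelike momentum
$K=(\omega,\bm k)$. In Lorenz gauge,
$\langle0|A^\mu|\gamma^*\rangle=\sqrt{Z_p}\,\epsilon^\mu$, where $K\cdot\epsilon=0$,
$\epsilon^*\cdot\epsilon=-1$, and $Z_p$ is the residue of the plasmon pole. In a
helium plasma the ions carry only a fraction $2m_e/m_{\rm He}\simeq3\times10^{-4}$ of
the oscillating current, and we neglect it. Maxwell's equation $\Box A^\mu=-eJ^\mu$
then fixes the matrix element of the electron current,
\begin{equation}
\langle0|J^\mu|\gamma^*\rangle=\frac{K^2}{e}\sqrt{Z_p}\,\epsilon^\mu .
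\end{equation}
Contracting with Eq.~(\ref{W}) and dividing by $2\omega$ gives the rate
\begin{equation}
\Gamma(\gamma^*\to{\cal U})
=\frac{1}{2\omega}\,\frac{Z_p(K^2)^2}{e^2}\,2\pi\lambda_V^2\rho(K^2)
=\frac{Z_p(K^2)^2}{4\alpha\omega}\,\lambda_V^2\rho(K^2).
\label{GU}
\end{equation}
As a check, SM neutrino pairs correspond to
$\lambda_V^2\rho=C_V^2G_F^2K^2/(12\pi^2)$, where $C_V$ is the effective vector
coupling. Equation~(\ref{GU}) then gives the known plasma neutrino rate
$Z_pC_V^2G_F^2(K^2)^3/(48\pi^2\alpha\omega)$~\cite{Raffelt}.

A neutrino dipole moment $\mu_\nu$ makes the same plasmon decay at the
rate~\cite{Raffelt}
\begin{equation}
\Gamma(\gamma^*\to\nu\bar\nu)=\frac{Z_p(K^2)^2}{24\pi\omega}\,\mu_\nu^2 .
\label{Gmu}
\end{equation}
The ratio of Eqs.~(\ref{GU}) and (\ref{Gmu}) depends on the plasmon only through
$\rho(K^2)$. When positrons are absent, the plasmon dispersion relations~\cite{BS}
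imply
\begin{equation}
K^2\le4\pi\alpha\,n_e\langle1/E\rangle\le\frac{4\pi\alpha n_e}{m_e}
=(28.7~{\rm eV})^2\,\frac{Y_e\varrho}{\rm g\,cm^{-3}} .
\end{equation}
Here the average is over electron energies, $\varrho$ is the mass density, and
$Y_e=1/2$ is the number of electrons per nucleon. The central density at helium
ignition is about $10^6~{\rm g\,cm^{-3}}$. Allowing up to
$1.5\times10^6~{\rm g\,cm^{-3}}$, we have $K^2\le m_2^2$ throughout the star, with
$m_2=25$~keV.

For $d\le2$ the function $\rho_d$ is nonincreasing. Equation~(\ref{hyp}) therefore
gives $\rho(K^2)\ge\rho_d(m_2^2)$ for every plasmon with $K^2>m_0^2$. The remaining
plasmons are unimportant. Their dipole rate (\ref{Gmu}) is suppressed by
$(m_0/\omega_p)^4\lesssim10^{-8}$ for $m_0\le100$~eV and a core plasma frequency
$\omega_p\gtrsim10$~keV. Summing over the thermal plasmons, we obtain
\begin{equation}
\dot{\cal E}_V\ \ge\ \dot{\cal E}_{\rm dipole}(\mu_{\rm eff}),\qquad
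\mu_{\rm eff}^2=\frac{6\pi}{\alpha}\,\lambda_V^2\,\rho_d(m_2^2).
\label{V}
\end{equation}

\subsection{Longitudinal emission}

The longitudinal polarization vector of a mode with mass $m$ and momentum
$k=(\omega,\bm k)$ satisfies the identity
\begin{equation}
\epsilon_L^\mu=\frac{(|\bm k|,\,\omega\hat{\bm k})}{m}
=\frac1m\Big[k^\mu-\frac{m^2}{\omega+|\bm k|}\,n^\mu\Big],\qquad n=(1,-\hat{\bm k}).
\end{equation}
For any transition of the medium, the axial emission amplitude is therefore
proportional to $(\lambda_A/m)\,k\cdot\langle J_5\rangle$, up to terms of relative
order $m^2/\omega^2$. An axion with the interaction
$(g_{ae}/2m_e)\,\partial_\mu a\,J_5^\mu$ has the amplitude
$(g_{ae}/2m_e)\,k\cdot\langle J_5\rangle$, with the same matrix element~\cite{DLP}.
Screening and degeneracy affect the two rates in the same way. The interval $dm^2$ thus
radiates like an axion with
\begin{equation}
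d(g_{ae}^2)=\frac{4m_e^2}{m^2}\,\lambda_A^2\,\rho(m^2)\,dm^2 .
\end{equation}

We keep only the longitudinal modes with $m_0<m<m_1=1$~keV. Since the core temperature
is $T\simeq8.6$~keV, the mass corrections to the amplitude and to the phase space are
of order $m_1^2/T^2\simeq1\%$. Different masses and polarizations add incoherently, so
all omitted terms are nonnegative. To this accuracy,
\begin{eqnarray}
\dot{\cal E}_A&\ge&\dot{\cal E}_{\rm axion}(g_{\rm eff}),\nonumber\\
g_{\rm eff}^2&=&4m_e^2\lambda_A^2\int_{m_0^2}^{m_1^2}\frac{\rho_d(m^2)}{m^2}\,dm^2
=\frac{4m_e^2\lambda_A^2}{m_0^2}\,\frac{d-1}{\Gamma(d)^2}
\Big(\frac{m_0}{\bar\Lambda}\Big)^{2d-2}B_d ,
\label{A}
\end{eqnarray}
where
\begin{equation}
B_d=\frac{1-(m_0/m_1)^{4-2d}}{2-d},\qquad B_2=\ln\frac{m_1^2}{m_0^2}.
\end{equation}
The integral is dominated by the lightest modes and diverges as $m_0\to0$. This is the
infrared divergence behind the unitarity bound of Ref.~\cite{GIR}. It does not affect
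$\lambda_V$, because $J^\mu$ is conserved. The axial rates of Ref.~\cite{FW} are finite
at $m_0=0$ and do not contain this term.

\subsection{The spin-velocity force}

The gapless propagator can also be used as a formal rule for virtual exchange, as in
Ref.~\cite{Oz}. It then generates a long range force that is linear in $\lambda_{AV}$.
Its $k^\mu k^\nu$ term drops out of this force, since one vertex is the conserved
current.

An unpolarized body at rest containing $N_e$ electrons is a source only through $J^0$.
A test electron with spin $\bm\sigma/2$ and velocity $\bm v$ has axial charge
$\int d^3x\,J_5^0=\bm\sigma\cdot\bm v$. Summing the Yukawa potentials of all modes
gives
\begin{equation}
V=-\lambda_{AV}N_e\,\frac{\bm\sigma\cdot\bm v}{4\pi r}\,h(r),\qquad
h(r)=\int_0^\infty dm^2\,\rho_d(m^2)\,e^{-mr}
=\frac{\Gamma(2d-1)}{\Gamma(d)^2}\,(\bar\Lambda r)^{2-2d}.
\label{pot}
\end{equation}
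This agrees with the velocity dependent term of the potential in Ref.~\cite{WZY}, up to
the sign convention for $\lambda_A$.

\subsection{Larger gaps}

To cover gaps up to $m_3=100$~MeV, which is close to the momentum transfer of E158, we
use $e^+e^-\to{\cal U}$ in a supernova core. The gapless case was treated in
Ref.~\cite{DG}. Neglecting $m_e$, the squared amplitude summed over spins is
$4(\lambda_V^2+\lambda_A^2)s$, so
\begin{equation}
\dot{\cal E}=\frac{\lambda_V^2+\lambda_A^2}{2\pi^3}\int dE_1dE_2\,f(E_1)\bar f(E_2)\,
E_1E_2(E_1+E_2)\,\langle s\rho(s)\rangle .
\end{equation}
Here $f$ and $\bar f$ are the electron and positron occupation numbers, and in the
angular average $s$ is uniform on $[0,4E_1E_2]$. Since $s\rho_d(s)$ increases with $s$,
Eq.~(\ref{hyp}) gives, for any $m_0\le m_3$,
\begin{equation}
\langle s\rho(s)\rangle\ge m_3^2\rho_d(m_3^2)\Big(1-\frac{m_3^2}{4E_1E_2}\Big).
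\end{equation}
Let $\eta T$ be the electron chemical potential, with $\eta\gg1$, so that
$\bar f=e^{-\eta-E_2/T}$. Using $\lambda_V^2+\lambda_A^2\ge2|\lambda_{AV}|$, we find
\begin{equation}
\dot{\cal E}\ge\frac{|\lambda_{AV}|}{\pi^3}\,m_3^2\rho_d(m_3^2)\,T^5e^{-\eta}
\Big[F_2+2F_1-\frac{m_3^2}{4T^2}(F_1+F_0)\Big].
\label{SN}
\end{equation}
The Fermi integrals are $F_0=\eta$, $F_1=\eta^2/2+\pi^2/6$ and
$F_2=(\eta^3+\pi^2\eta)/3$, up to terms of order $e^{-\eta}$.

\section{Results and Discussions}

Extra cooling delays helium ignition and brightens the tip of the red giant branch.
From the calibration of the tip in NGC~4258, Capozzi and Raffelt~\cite{CR} find
\begin{equation}
\mu_\nu<1.5\times10^{-12}\mu_B,\qquad g_{ae}<1.6\times10^{-13}\qquad(95\%~{\rm C.L.}),
\label{data}
\end{equation}
where $\mu_B=e/2m_e=2.963\times10^{-7}~{\rm eV}^{-1}$. We make the standard assumption
that a loss rate which is larger throughout the core brightens the tip at least as
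much. By Eqs.~(\ref{V}) and (\ref{A}), $\mu_{\rm eff}$ and $g_{\rm eff}$ must then obey
Eq.~(\ref{data}). Both conditions come from the same observed brightness, so they hold
together. They read
\begin{eqnarray}
|\lambda_V|&<&2.19\times10^{-16}\,\frac{\Gamma(d)}{\sqrt{d-1}}
\Big(\frac{\bar\Lambda}{m_2}\Big)^{d-1},\label{lV}\\
|\lambda_A|&<&1.57\times10^{-19}\,\frac{m_0}{\rm eV}\,
\frac{\Gamma(d)}{\sqrt{(d-1)B_d}}\Big(\frac{\bar\Lambda}{m_0}\Big)^{d-1}.\label{lA}
\end{eqnarray}
Their product is our main result,
\begin{equation}
|\lambda_{AV}|<3.42\times10^{-35}\,\frac{\Gamma(d)^2}{(d-1)\sqrt{B_d}}
\Big(\frac{m_0}{\rm eV}\Big)^{2-d}
\Big[\frac{(4\pi\Lambda_U)^2}{2.5\times10^4~{\rm eV}^2}\Big]^{d-1}.
\label{main}
\end{equation}
The integral in Eq.~(\ref{A}) grows as $m_0$ is lowered, so the limit at a given $m_0$
also holds for all smaller gaps. As $m_0\to0$ the limit tends to zero, in agreement
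with the unitarity bound. Values are listed in Table~\ref{tab1}.

For the force (\ref{pot}) we use the spin pendulum of Heckel {\it et
al.}~\cite{Heckel}. They searched for a potential
$g_A^eg_V^N\,\bm\sigma\cdot\bm v/(4\pi r)$ per nucleon of the Sun and quote
$|g_A^eg_V^N|<1.2\times10^{-56}$. We treat this as a $1\sigma$ figure and enlarge it to
$3\times10^{-56}$. The Sun is nearly a point source at a nearly fixed distance, so
Eq.~(\ref{pot}) produces the same signal shape. The Sun has more than $0.8$ electrons
per nucleon, which gives $0.8\,|\lambda_{AV}|\,h(1~{\rm AU})<3\times10^{-56}$, or
\begin{equation}
|\lambda_{AV}|<3.75\times10^{-56}\,\frac{\Gamma(d)^2}{\Gamma(2d-1)}
\Big(9.53\times10^{30}\,\frac{\Lambda_U}{\rm TeV}\Big)^{2d-2}.
\label{pend}
\end{equation}
This limit uses the same propagator as Ref.~\cite{Oz}. It does not depend on
positivity, on real emission, or on stellar cooling.

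For the supernova we take $T=30$~MeV, $\eta=8$, and the usual SN~1987A criterion
$\dot{\cal E}<3\times10^{33}~{\rm erg\,cm^{-3}s^{-1}}=9.5\times10^{-15}~{\rm MeV}^5$
\cite{Raffelt}. The bracket in Eq.~(\ref{SN}) equals $149$, and
\begin{equation}
|\lambda_{AV}|\lesssim2.43\times10^{-19}\,\frac{\Gamma(d)^2}{d-1}
\Big(\frac{\bar\Lambda}{100~{\rm MeV}}\Big)^{2d-2},\qquad m_0\le100~{\rm MeV}.
\label{sn}
\end{equation}
This is a one-zone estimate and carries no confidence level. Raising the chemical
potential from $240$~MeV to the $345$~MeV used in Ref.~\cite{DG} weakens it by a factor
of about $11$.

\begin{table}[tbp]
\caption{Upper limits on $|\lambda_{AV}|$ for $\Lambda_U=1$~TeV. All entries scale as
$\Lambda_U^{2d-2}$. The E158 column is quoted as printed in Ref.~\cite{Oz}. The $d$
dependence of Eq.~(\ref{dQ}) suggests that its $d=1.5$ entry should read
$6.7\times10^{-5}$.\label{tab1}}
\begin{ruledtabular}
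\begin{tabular}{cccccc}
$d$ & E158~\cite{Oz} & Red giants, Eq.~(\ref{main}) & Red giants, Eq.~(\ref{main})
& Pendulum, Eq.~(\ref{pend}) & SN~1987A, Eq.~(\ref{sn})\\
 & $m_0=0$ & $m_0\le100$~eV & $m_0\le1$~eV & $m_0=0$ & $m_0\le100$~MeV\\
\hline
1.1 & $1.3\times10^{-8}$ & $2.8\times10^{-30}$ & $4.4\times10^{-32}$ & $5.8\times10^{-50}$ & $2\times10^{-17}$\\
1.3 & $1.0\times10^{-6}$ & $6.8\times10^{-27}$ & $2.7\times10^{-28}$ & $1.3\times10^{-37}$ & $7\times10^{-16}$\\
1.5 & $6.7\times10^{-4}$ & $3.2\times10^{-23}$ & $3.0\times10^{-24}$ & $2.8\times10^{-25}$ & $5\times10^{-14}$\\
1.7 & $3.8\times10^{-3}$ & $1.9\times10^{-19}$ & $4.1\times10^{-20}$ & $5.9\times10^{-13}$ & $4\times10^{-12}$\\
1.9 & $1.2\times10^{-1}$ & $1.2\times10^{-15}$ & $5.4\times10^{-16}$ & $1.2$ & $4\times10^{-10}$
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab2} compares our results with those of Freitas and Wyler at the values of
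$d$ that they tabulate. Their couplings $c_{V,A}$ are normalized at $M_Z$, so that
$\lambda_{V,A}=c_{V,A}(\Lambda_U/M_Z)^{d-1}$. Plasmon conversion improves their stellar
limit on $\lambda_V$ by a factor of $20$ to $35$, with or without a gap. Their stellar
limit on the product is improved by a factor of $125$ to $900$ already at
$m_0=100$~eV, and by more at every smaller gap.

\begin{table}[tbp]
\caption{Comparison with Table~2 of Ref.~\cite{FW}, converted to $\Lambda_U=1$~TeV.
The limits of Ref.~\cite{FW} are at $90\%$ C.L. and assume $m_0=0$. The entries for
$|\lambda_{AV}|$ are products of their separate limits.\label{tab2}}
\begin{ruledtabular}
\begin{tabular}{llccc}
Coupling & Source & $d=4/3$ & $d=5/3$ & $d=2$\\
\hline
$|\lambda_V|$ & Stars~\cite{FW} & $5.6\times10^{-12}$ & $4.9\times10^{-9}$ & $3.8\times10^{-6}$\\
 & Eq.~(\ref{lV}) & $2.7\times10^{-13}$ & $1.5\times10^{-10}$ & $1.1\times10^{-7}$\\
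\hline
$|\lambda_A|$ & Stars~\cite{FW} & $4.4\times10^{-12}$ & $3.6\times10^{-9}$ & $3.3\times10^{-6}$\\
 & Eq.~(\ref{lA}), $m_0\le100$~eV & $1.0\times10^{-13}$ & $2.8\times10^{-10}$ & $9.2\times10^{-7}$\\
\hline
$|\lambda_{AV}|$ & Stars~\cite{FW} & $2.5\times10^{-23}$ & $1.8\times10^{-17}$ & $1.3\times10^{-11}$\\
 & Eq.~(\ref{main}), $m_0\le100$~eV & $2.7\times10^{-26}$ & $4.3\times10^{-20}$ & $1.0\times10^{-13}$\\
\hline
$|\lambda_{AV}|$ & Fifth force~\cite{FW} & $5.5\times10^{-30}$ & $4.4\times10^{-19}$ & $2.6\times10^{-8}$\\
 & Eq.~(\ref{main}), $m_0\le10^{-4}$~eV & $2.7\times10^{-30}$ & $3.8\times10^{-22}$ & $3.8\times10^{-14}$\\
 & Eq.~(\ref{pend}), $m_0=0$ & $1.5\times10^{-35}$ & $5.2\times10^{-15}$ & --
\end{tabular}
\end{ruledtabular}
\end{table}

The fifth force limits of Ref.~\cite{FW} assume flavor blind couplings and a force of
macroscopic range. At the tabulated values of $d$, Eq.~(\ref{main}) is stronger once
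the range exceeds $2$~mm, that is, for $m_0\le10^{-4}$~eV. At small $d$ the fifth force
limit on $\lambda_V$ alone remains better than Eq.~(\ref{lV}). Where it applies, it can
be multiplied by Eq.~(\ref{lA}) to lower the limit on $\lambda_{AV}$ further.

The spin-spin searches~\cite{LiaoLiu,Hunter} probe the effective squared coupling
$\lambda_A^2\int dm^2\rho\,e^{-mr}$ at laboratory or terrestrial distances $r$. Since
$m^2e^{-mr}<0.55/r^2$, the axion bound restricts this quantity to less than
$0.55\,(g_{ae}/2m_er)^2\simeq5\times10^{-52}(1~{\rm m}/r)^2$. This is far below the
reach of those searches.

The red giant limits inherit the stellar modelling of Ref.~\cite{CR}; we have not
computed new stellar models. The bounds (\ref{data}) continue to be
revised~\cite{Gont,Lev}, and Eq.~(\ref{main}) scales linearly with each of them. For
gaps between $100$~eV and $100$~MeV we claim only the estimate (\ref{sn}), and we make
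no claim for larger gaps.

In conclusion, Eq.~(\ref{main}) improves the E158 limits on $\lambda_{AV}$ by 14 to 21
orders of magnitude, and the earlier stellar limits by more than two. To see what this
means for M{\o}ller scattering, we evaluate Eq.~(\ref{dQ}) at $Q^2=0.026~{\rm GeV}^2$,
$y=0.6$ and $\Lambda_U=1$~TeV. For the five values of $d$ in Table~\ref{tab1},
\begin{equation}
\Delta Q_W/\lambda_{AV}\simeq1.3\times10^6,\quad1.8\times10^4,\quad2.7\times10^2,
\quad4.6,\quad0.15 .
\end{equation}
A sharp or shifted gap only reduces these numbers. Hence
$|\Delta Q_W|<2\times10^{-16}$ for $m_0\le100$~eV, and $|\Delta Q_W|\lesssim10^{-10}$
for $m_0\le100$~MeV, independently of $\Lambda_U$. MOLLER aims at a precision of about
$10^{-3}$ on the weak charge~\cite{MOLLER}. A deviation found there could therefore
not be attributed to vector unparticles with these dimensions and gaps.

\end{document}
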